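\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\um}{\underline m}

\title{Exponent Annihilation for Schur Multipliers\\ of Metabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite metabelian $p$-group of exponent $q$. We show that its Schur multiplier $M(G)$ is annihilated by $pq$ if $p$ is odd, and by $4q$ if $p=2$. For every prime $p$, we construct such groups in which $M(G)$ has an element of order $pq$. This answers in the negative a question of Thomas, who asked whether Schur's exponent conjecture holds for metabelian groups, and shows that our bound is optimal for odd $p$. More generally, if the derived subgroup of a finite $p$-group $G$ has class $n$, then $\exp M(G)\le p(n+1)\exp G$. We also obtain bounds for Bogomolov multipliers and for groups of derived length three.
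\end{abstract}

\section{Introduction}

The Schur multiplier $M(G)=H_2(G;\ZZ)$ governs the central extensions and the projective representations of a finite group $G$. Our aim is to determine by how much its exponent can exceed that of $G$ when $G$ is metabelian.

A group is \emph{metabelian} if its derived subgroup $G'$ is abelian. The \emph{exponent} $\exp G$ is the least common multiple of the orders of the elements of $G$. The multiplier is the kernel of the commutator map $G\wedge G\to G'$, where $G\wedge G$ is the nonabelian exterior square \cite{BJR}. The classes $x\wedge y$ of commuting pairs generate a subgroup $M_0(G)$ of $M(G)$, and the \emph{Bogomolov multiplier} $B_0(G)$ is dual to $M(G)/M_0(G)$ \cite{MoravecUnramified}.

A conjecture attributed to Schur asserts that $\exp M(G)$ divides $\exp G$. Bayes--Kautsky--Wamsley found a counterexample of exponent $4$ \cite{BKW}, and Vaughan-Lee found counterexamples of exponents $5$ and $9$ \cite{VL1}. These were obtained by machine computation. Two weaker statements have been proposed: Moravec conjectured that $\exp M(G)$ divides $(\exp G)^2$, and Antony--Komma--Thomas that it divides $p\exp G$ for a $p$-group $G$; see \cite[Conjectures~2 and~3]{Thomas}. Schur's assertion is true for metabelian groups of prime exponent \cite{MoravecPower}, for $p$-central metabelian groups \cite{AKT}, and, when $p$ is odd, for all $p$-groups of class at most $2p-2$ \cite{XingZheng}. Moravec proved that $\exp B_0(G)$ divides $\exp G$ for every metabelian group \cite{MoravecBogomolov}. For $M(G)$ itself, the published bound for a general metabelian group is $(\exp G)^2$ \cite{MoravecPower}; see \cite{KommaThomas} for further special cases. Thomas asked whether Schur's assertion holds for all metabelian groups \cite[Question~1]{Thomas}. We show that it fails for every prime, and that for odd $p$ the largest possible excess is exactly a factor $p$.

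\begin{theorem}[Main theorem]
\label{thm:main}
Let $q$ be a power of a prime $p$.
\begin{enumerate}[label=(\arabic*)]
\item Let $G$ be a finite metabelian group of exponent $q$. Then $G\wedge G$, and hence $M(G)$, has exponent dividing $pq$ if $p$ is odd, and dividing $4q$ if $p=2$.
\item Suppose that $q\ge p^5$, and that $q\ge2^6$ if $p=2$. Then there is a finite $4$-generator metabelian group $G$ of exponent $q$ such that $M(G)$ has an element of order $pq$.
\item Suppose that $q\ge p^2$. Then there is a finite $2$-generator metabelian group $G$ of exponent $q$ such that $G\wedge G$ has an element of order $pq$.
\end{enumerate}
\end{theorem}

Part of our motivation comes from Nosaka's work on rack spaces \cite{Nosaka}. For a rack of type $t$, the $t$-th powers of the generators of the associated group are central and constant on orbits, and a fan chain exchanges $t$ copies of an edge for the single edge labelled by such a power \cite[Lemma~3.3 and Proposition~3.5]{Nosaka}. For the conjugation quandle of a group of exponent $q$, in degree two, this gives the familiar relation $qM_0(G)=0$. We also use central powers, regarded as a class function on a cover of $G$, and replace all vertices of a cube by their $p$-th powers at once. The resulting identity shows that multiplying this function by $p$ divides its polynomial degree by $p$, on all cosets of a normal subgroup simultaneously. The examples go in the other direction: we choose the defining relations so that the central powers are nontrivial on commutators.

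The upper bound is a special case of Theorem~\ref{thm:relative}. That theorem states that, if $N$ is a normal subgroup of class at most $n$ in a finite $p$-group $G$, then
\[
 \exp M(G)\quad\text{divides}\quad p^{1+\lfloor\log_p(n+1)\rfloor}\cdot\exp G\cdot\exp B_0(G/N).
\]
Taking $N=G'$, we see that the ratio $\exp M(G)/\exp G$ is bounded in terms of $p$ and the class of $G'$. By comparison, the class-dependent bounds in \cite[Theorem~D]{Thomas} involve the class of $G$ and a power of $\exp G$. It follows that the conjecture of Antony--Komma--Thomas holds when $G'$ has class at most $p-2$, and that Moravec's conjecture holds when $G'$ has class at most $\exp G-2$. For odd $p$ and derived length three, we obtain the bound $p(\exp G)^2$ in place of $(\exp G)^3$ \cite[Theorem~E]{Thomas}.

We do not decide Moravec's conjecture in general. Nor do we determine whether the optimal factor in Theorem~\ref{thm:main}(1) for $p=2$ is $2$ or $4$, or the least $q$ for which part~(2) holds.

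Section~2 introduces power functions and their degree. The replacement identity is established in Section~3 and is used in Section~4 to prove the upper bounds. Section~5 collects consequences, and Section~6 constructs the examples.

\section{Power functions on central extensions}

This section sets up the objects used in the proofs. Subsection~\ref{subsec:covers} recalls what we need about covers. Subsection~\ref{subsec:power} defines power functions, and Subsection~\ref{subsec:degree} bounds their degree along a nilpotent normal subgroup. We write $[g,h]=ghg^{-1}h^{-1}$, $a^g=g^{-1}ag$ and $\um=\{1,\ldots,m\}$.

\subsection{Covers and commuting pairs}
\label{subsec:covers}

We use the following standard facts \cite{BJR}. If $E$ is a central extension of a group $Q$ with kernel $C$, there is a surjection
\begin{equation}
 Q\wedge Q\longrightarrow E',\qquad \bar x\wedge\bar y\longmapsto[x,y],
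 \label{eq:wedge-surjection}
\end{equation}
and it maps $M(Q)$ onto $E'\cap C$. Every finite $p$-group $G$ has a \emph{cover}. This is a finite $p$-group $H$ with a central subgroup $Z\le H'$ such that $H/Z\cong G$ and the map $G\wedge G\to H'$ is an isomorphism. In particular, $Z\cong M(G)$.

\subsection{Power functions}
\label{subsec:power}

Let $H$ be a finite $p$-group, and let $C$ be a finite abelian $p$-group, written additively. We call a map $\varphi\colon H\to C$ a \emph{power function} if
\begin{equation}
 \varphi(g^h)=\varphi(g),\qquad \varphi(g^p)=p\,\varphi(g)\qquad(g,h\in H).
 \label{eq:power-function}
\end{equation}
Then $\varphi(1)=0$, and every integer multiple of $\varphi$ is again a power function. In the inhomogeneous bar complex of $H$, one has
\[
 \partial\bigl([g\mid h]-[h\mid g^h]\bigr)=[g]-[g^h],
 \qquad
 \partial\sum_{r=1}^{p-1}[g^r\mid g]=p[g]-[g^p].
\]
Thus a power function is a $1$-cochain whose coboundary vanishes on rack squares and on fans, the two kinds of $2$-chains used in \cite{Nosaka}.

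The example that matters is the following. Suppose that $Z\le H$ is central and that $H/Z$ has exponent dividing $q$. Then
\begin{equation}
 \psi\colon H\longrightarrow Z,\qquad \psi(g)=g^q,
 \label{eq:psi}
\end{equation}
is a power function. This map also appears in the work of Moravec and Sambonet on the exponent problem \cite{MoravecPower,Sambonet}.

We extend a power function $\varphi$ linearly to $\ZZ[H]$. The first condition in~\eqref{eq:power-function} then reads
\begin{equation}
 \varphi(yy')=\varphi(y'y)\qquad(y,y'\in\ZZ[H]).
 \label{eq:trace}
\end{equation}

\subsection{The degree along a normal subgroup}
\label{subsec:degree}

Fix a normal subgroup $N$ of $H$. Let $I$ be the augmentation ideal of $\ZZ[N]$, and put $J=\ZZ[H]I$. This is a two-sided ideal, and $J^m=\ZZ[H]I^m$. Given $a_1,\ldots,a_m\in N$, put $x_i=a_i-1$. For $U\subset\um$, let $a_U$ and $x_U$ be the products of the $a_i$ and of the $x_i$, respectively, over $i\in U$ in increasing order. Empty products are $1$. The group $J^m$ is spanned by the elements
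\begin{equation}
 g\,x_1\cdots x_m=\sum_{S\subset\um}(-1)^{m-|S|}\,g\,a_S\qquad(g\in H,\ a_i\in N).
 \label{eq:cube}
\end{equation}

The next lemma is an instance of the theory of polynomial maps into nilpotent groups \cite{Leibman}. We give a proof using the cube groups of Host--Kra \cite{HostKra}.

\begin{lemma}[Degree of the power map]
\label{lem:degree}
If $N$ has class at most $D$, then the function~\eqref{eq:psi} satisfies $\psi(J^{D+1})=0$.
\end{lemma}

\begin{proof}
Put $m=D+1$, and consider the group of all maps from the set of subsets of $\um$ to $N$. For $\varnothing\ne U\subset\um$ and $b\in N$, let $\langle b\rangle_U$ be the map with value $b$ on the sets containing $U$ and value $1$ elsewhere. Let $\mathcal K$ be generated by the $\langle b\rangle_U$ with $b\in\gamma_{|U|}(N)$. We have
\[
 [\langle b\rangle_U,\langle b'\rangle_{U'}]=\langle[b,b']\rangle_{U\cup U'},
 \qquad
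 [\gamma_{|U|}(N),\gamma_{|U'|}(N)]\le\gamma_{|U\cup U'|}(N).
\]
Choose a total order on the subsets that extends inclusion. By these formulas, the generators with $U\ge U_0$ generate a normal subgroup of $\mathcal K$ for each $U_0$. Every element of $\mathcal K$ is therefore an ordered product $\prod_U\langle b_U\rangle_U$ with $b_U\in\gamma_{|U|}(N)$. In particular, $b_{\um}=1$.

The map $S\mapsto a_S$ equals $\langle a_1\rangle_{\{1\}}\cdots\langle a_m\rangle_{\{m\}}$, and $\mathcal K$ is stable under conjugation by $H$. Hence $\mathcal K$ contains
\[
 f(S)=g^{-q}(ga_S)^q=a_S^{g^{q-1}}\cdots a_S^{g}\,a_S .
\]
Write $f(S)=\prod_{U\subset S}b_U$ as above. All values of $f$ lie in $Z$, so induction on $U$ gives $b_U\in Z$. M\"obius inversion in the abelian group $Z$ now shows that $\sum_S(-1)^{m-|S|}f(S)=b_{\um}$, which is trivial. Since $f(S)=\psi(ga_S)-\psi(g)$ in additive notation, the lemma follows from~\eqref{eq:cube}.
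\end{proof}

\section{The replacement identity for cubes}

Throughout this section, $\varphi$ is a power function on a finite $p$-group $H$, and $N$, $I$, $J$ are as in Subsection~\ref{subsec:degree}. In Subsection~\ref{subsec:identity}, we apply the fan relation to every vertex of the cube~\eqref{eq:cube}. In Subsection~\ref{subsec:lowering}, we use the outcome to lower the degree of $\varphi$.

\subsection{Replacing a cube by its subdivision}
\label{subsec:identity}

Consider the $p$-tuples $(U_1,\ldots,U_p)$ of subsets of $\um$ whose union is $\um$. Cyclic rotation fixes the tuple $(\um,\ldots,\um)$ and permutes the others freely. Let $\mathcal R_m$ be a set of representatives for the free orbits. Counting rotation orbits, as we do next, is the classical proof that $p$-th powers are additive modulo $p$ and commutators. It also underlies the integral logarithm for group rings \cite[Chapter~6]{Oliver}.

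\begin{proposition}[Cube-replacement identity]
\label{prop:replacement}
Let $m\ge1$ and $y=gx_1\cdots x_m$. Then
\begin{equation}
 p\,\varphi(y)=\varphi(y^p)+p\sum_{(U_1,\ldots,U_p)\in\mathcal R_m}
 \varphi\bigl(gx_{U_1}\,gx_{U_2}\cdots gx_{U_p}\bigr).
 \label{eq:replacement}
\end{equation}
Here $y^p\in J^{pm}$, and each product in the sum lies in $g^pI^{|U_1|+\cdots+|U_p|}\subset g^pI^m$.
\end{proposition}

\begin{proof}
By~\eqref{eq:power-function} and~\eqref{eq:cube}, the left-hand side is the value of $\varphi$ on
\[
 \sum_{S\subset\um}(-1)^{m-|S|}(ga_S)^p .
\]
Substitute $ga_S=\sum_{U\subset S}gx_U$ and expand. The product $gx_{U_1}\cdots gx_{U_p}$ occurs for exactly those $S$ that contain $U_1\cup\cdots\cup U_p$. Its total coefficient is therefore $1$ if this union is $\um$, and $0$ otherwise. The fixed tuple contributes $y^p$. By~\eqref{eq:trace}, the $p$ tuples in a free orbit have the same value under $\varphi$. This proves~\eqref{eq:replacement}. The last assertion holds because $gI=Ig$.
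\end{proof}

\subsection{Lowering the degree}
\label{subsec:lowering}

\begin{lemma}
\label{lem:lowering}
Let $m\ge2$. If $\varphi(J^{pm})=0$, then $p\,\varphi(J^m)=0$.
\end{lemma}

\begin{proof}
We prove $p\varphi(J^k)=0$ by descending induction on $k\ge m$, starting from $k=pm$. Suppose that $k\ge m$ and $p\varphi(J^{k+1})=0$. In~\eqref{eq:replacement} for cubes of dimension $k$, the term $\varphi(y^p)$ vanishes. Hence
\[
 p\varphi(gI^k)\subset p\varphi(g^pI^k)\qquad(g\in H).
\]
Since $g$ has $p$-power order, iteration gives $p\varphi(J^k)=p\varphi(I^k)$. Call this subgroup $C_k$.

Now take $g=1$ in~\eqref{eq:replacement}. A tuple whose entries are not pairwise disjoint gives an element of $J^{k+1}$, which $p\varphi$ kills. Each orbit of disjoint tuples has a unique member with $1\in U_1$. These members correspond to the maps $f\colon\{2,\ldots,k\}\to\{1,\ldots,p\}$, where $i\in U_{f(i)}$. Let $x_f$ denote the product of $x_2,\ldots,x_k$ sorted by the values of $f$, with ties left in their original order. We obtain
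\begin{equation}
 p\varphi(x_1x_2\cdots x_k)=\sum_f p\varphi(x_1x_f).
 \label{eq:shuffle}
\end{equation}

Formula~\eqref{eq:shuffle} holds for any order of the factors $x_2,\ldots,x_k$, so we may apply it $j$ times. Sorting successively by $f_1,\ldots,f_j$ is the same as sorting once by the lexicographic order on $(f_j,\ldots,f_1)$; this is the composition rule for riffle shuffles \cite{BayerDiaconis}. Therefore~\eqref{eq:shuffle} remains true when $f$ ranges over all maps $\{2,\ldots,k\}\to\{1,\ldots,p^j\}$.

Choose $j$ with $p^j\ge k$. The product $x_f$ depends only on the relative order of the values of $f$. A pattern of relative order with $i$ distinct values is realized by $\binom{p^j}{i}$ maps. Since $k\ge2$, we have $1\le i\le k-1<p^j$, and this number is divisible by $p$. Thus $C_k=pC_k$. As $C_k$ is a finite $p$-group, it is zero.
\end{proof}

\begin{proposition}[Additivity along $N$]
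\label{prop:additive}
Let $k\ge1$, and suppose that $\varphi(J^{p^k})=0$. Then
\[
 p^k\varphi(ga)=p^k\varphi(g)+p^k\varphi(a)\qquad(g\in H,\ a\in N).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:lowering} $k-1$ times, with $m=p^{k-1},\ldots,p$. This shows that the power function $\varphi'=p^{k-1}\varphi$ kills $J^p$. One more application, with $m=2$, gives $p\varphi'(J^2)=0$.

Put $x=a-1$, and use~\eqref{eq:replacement} for $\varphi'$ with $m=1$. The term $\varphi'((gx)^p)$ is zero. The tuples with exactly one nonempty entry form a single orbit, which contributes $p\varphi'(g^px)$. All other tuples give elements of $J^2$. Hence $p\varphi'(gx)=p\varphi'(g^px)$. Repeating this step, we reach $p\varphi'(gx)=p\varphi'(x)$. Since $\varphi'(1)=0$, this is the required formula.
\end{proof}

\section{Proof of the upper bound}

We combine Lemma~\ref{lem:degree} with Proposition~\ref{prop:additive} in a cover of $G$. Theorem~\ref{thm:main}(1) is then read off from the following statement.

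\begin{theorem}
\label{thm:relative}
Let $G$ be a finite $p$-group of exponent $q$, and let $A$ be a normal subgroup of class at most $n$. Put $k=1+\lfloor\log_p(n+1)\rfloor$.
\begin{enumerate}[label=(\arabic*)]
\item The exponent of $M(G)$ divides $p^kq\cdot\exp B_0(G/A)$.
\item If $G/A$ is abelian, then the exponent of $G\wedge G$ divides $p^kq$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be a cover of $G$ with kernel $Z$, and let $N$ be the preimage of $A$. Then $N$ has class at most $n+1$. Since $n+2\le p^k$, Lemma~\ref{lem:degree} gives $\psi(J^{p^k})=0$. By Proposition~\ref{prop:additive},
\begin{equation}
 (ga)^{p^kq}=g^{p^kq}a^{p^kq}\qquad(g\in H,\ a\in N).
 \label{eq:power-additive}
\end{equation}
In particular, $a\mapsto a^{p^kq}$ is a homomorphism $N\to Z$.

Suppose that a commutator $a=[x,y]$ of elements of $H$ lies in $N$. The element $ya$ is conjugate to $ay=xyx^{-1}$, and hence to $y$. As $q$-th powers are central, $(ya)^q=y^q$. So~\eqref{eq:power-additive} gives $a^{p^kq}=1$. Let $K$ be the subgroup generated by all commutators that lie in $N$. It is normal in $H$, and we have shown that its exponent divides $p^kq$.

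If $G/A$ is abelian, then $K=H'\cong G\wedge G$, which proves~(2).

In general, $[H,N]\le K$, so $H/K$ is a central extension of $G/A$ with kernel $N/K$. The map~\eqref{eq:wedge-surjection} sends $M(G/A)$ onto $(H'\cap N)/K$. It kills $M_0(G/A)$ by the definition of $K$. The exponent of $H'\cap N$ therefore divides $p^kq\cdot\exp B_0(G/A)$. Since $M(G)\cong Z\le H'\cap N$, assertion~(1) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $A=G'$ and $n=1$ in Theorem~\ref{thm:relative}(2). Then $k=1$ if $p$ is odd, and $k=2$ if $p=2$.
\end{proof}

\section{Consequences of the upper bound}

Subsection~\ref{subsec:conjectures} records the cases of the two conjectures that follow from Theorem~\ref{thm:relative}. Subsection~\ref{subsec:bogomolov} bounds a Bogomolov multiplier by means of the same power function, and deduces an estimate for derived length three.

\subsection{The conjectures of Antony--Komma--Thomas and Moravec}
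\label{subsec:conjectures}

\begin{corollary}
Let $G$ be a finite $p$-group of exponent $q$ whose derived subgroup has class $n$. Then $\exp M(G)\le p(n+1)q$. If $n\le p-2$, then $\exp M(G)$ divides $pq$. If $n\le q-2$, then $\exp M(G)$ divides $q^2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:relative}(2) with $A=G'$. We always have $p^k\le p(n+1)$, and the two additional hypotheses give $p^k=p$ and $p^k\le q$, respectively.
\end{proof}

\begin{corollary}
Let $G$ be a finite metabelian group of exponent $e$, and let $r$ be the product of the primes dividing $e$. Then $\exp M(G)$ divides $re$ if $e$ is odd, and divides $2re$ if $e$ is even.
\end{corollary}

\begin{proof}
The $p$-primary part of $M(G)$ embeds in the multiplier of a Sylow $p$-subgroup \cite[Chapter~III, \S10]{Brown}. Now use Theorem~\ref{thm:main}(1) for each $p$.
\end{proof}

\subsection{Bogomolov multipliers and derived length three}
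\label{subsec:bogomolov}

For odd $p$, the next proposition extends Moravec's theorem on metabelian groups \cite{MoravecBogomolov}. Xing--Zheng proved the same conclusion for groups of class at most $2p-1$ \cite{XingZheng}; here the class of $G$ is unrestricted.

\begin{proposition}
\label{prop:bogomolov}
Let $G$ be a finite $p$-group of exponent $q$ whose derived subgroup has class at most $p-2$. Then $\exp B_0(G)$ divides $q$.
\end{proposition}

\begin{proof}
Let $H$ be the quotient of a cover of $G$ by $M_0(G)$, and let $Z\cong M(G)/M_0(G)$ be the kernel of $H\to G$. A commutator of $H$ that lies in $Z$ is then trivial. The group $H'$ has class less than $p$, so it corresponds to a Lie ring $\mathfrak n$ under the Lazard correspondence \cite[Chapter~10]{Khukhro}. We write $\mathrm e^X$ for the element of $H'$ corresponding to $X\in\mathfrak n$.

Fix $X\in\mathfrak n$. For $g\in H$ and $\lambda\in\ZZ$, put
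\[
 f_g(\lambda)=\log\bigl(g^{-q}(g\,\mathrm e^{\lambda X})^q\bigr)\in\log Z .
\]
By the Baker--Campbell--Hausdorff formula, $f_g$ is a polynomial in $\lambda$ of degree less than $p$. Its constant term is zero, and its linear coefficient is $P_g=\sum_{0\le i<q}X^{g^i}$. The coefficients of a polynomial of degree less than $p$ are $\ZZ_{(p)}$-linear combinations of its values, so $P_g\in\log Z$.

Let $Y=\sum_{0\le l<i<q}X^{g^l}$. Then $Y^g-Y=P_g-qX\in\log Z$. Thus $g$ and $\mathrm e^Y$ commute modulo $Z$, and so they commute. We conclude that $P_g=qX$ for every $g\in H$.

Next, $f_g(\lambda+\mu)-f_g(\lambda)=f_{g\mathrm e^{\lambda X}}(\mu)$. Comparing the coefficients of $\mu$ gives $f_g'(\lambda)=qX$ for all $\lambda$. Hence $f_g(\lambda)=\lambda qX$, that is, $(ga)^q=g^qa^q$ for all $g\in H$ and $a\in H'$. As in the proof of Theorem~\ref{thm:relative}, it follows that $H'$ has exponent dividing $q$. So does $Z\le H'$.
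\end{proof}

\begin{corollary}
Let $p$ be odd, and let $G$ be a finite $p$-group of exponent $q$ such that $G''$ has class at most $n$. Then $\exp M(G)$ divides $p^{1+\lfloor\log_p(n+1)\rfloor}q^2$. In particular, if $G$ has derived length at most three, then $\exp M(G)$ divides $pq^2$.
\end{corollary}

\begin{proof}
Take $A=G''$ in Theorem~\ref{thm:relative}(1), and apply Proposition~\ref{prop:bogomolov} to $G/G''$.
\end{proof}

\section{Metabelian groups attaining the bound}

It remains to prove parts (2) and (3) of Theorem~\ref{thm:main}. As in \cite{BKW,VL1}, the element of large order in part~(2) is a product $[g_1,g_2][g_3,g_4]$. Subsection~\ref{subsec:functional} constructs a linear functional on a space of polynomials. Subsection~\ref{subsec:groups} uses it to identify a central element of a metabelian group with one of a Heisenberg group, in such a way that all $q$-th powers become central.

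Let $d\in\{2,4\}$ and $S=\FF_p[X_1,\ldots,X_d]$, and write $S_j$ for the homogeneous part of degree $j$. Put $V=S_1$, and write $v=\sum_iv_iX_i$ for $v\in V$. Let $\mathcal L\subset V$ contain one nonzero vector from each line. For $v,w\in V$, define
\[
 v\wedge w=v\otimes w-w\otimes v\in S_1\otimes V,
 \qquad
 \beta(v,w)=v_1w_2-v_2w_1 .
\]
We regard $S\otimes V$ as a graded $S$-module through the first factor. Put $\omega=X_1\wedge X_2+X_3\wedge X_4$ if $d=4$, and $\omega=0$ if $d=2$. We assume that $q$ satisfies the hypothesis of Theorem~\ref{thm:main}(2) if $d=4$, and that $q\ge p^2$ if $d=2$.

\subsection{Powers of linear forms}
\label{subsec:functional}

\begin{lemma}
\label{lem:independent}
If $s\ge d$, then the polynomials $v^{p^s-1}$ with $v\in\mathcal L$ are linearly independent.
\end{lemma}

\begin{proof}
We have $v^{p^s-1}=\prod_{0\le j<s}(v^{p-1})^{p^j}$. Let $\alpha^{(0)},\ldots,\alpha^{(s-1)}$ be multi-indices, each of total degree $p-1$. By the uniqueness of expansions in base $p$, the coefficient of the monomial with multi-index $\sum_jp^j\alpha^{(j)}$ is
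\[
 \prod_j\binom{p-1}{\alpha^{(j)}}\,v_1^{\alpha_1^{(j)}}\cdots v_d^{\alpha_d^{(j)}},
\]
and the multinomial coefficients are nonzero in $\FF_p$. Hence every homogeneous polynomial of degree $s(p-1)$ in $v_1,\ldots,v_d$ is the value of a linear functional on $v^{p^s-1}$. The polynomial
\[
 v_1^{(s-d+1)(p-1)}\prod_{i=2}^d\bigl(v_1^{p-1}-v_i^{p-1}\bigr)
\]
has this degree, and it is nonzero only on the line spanned by $X_1$. Any line can be put in this position by a change of coordinates, so the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:quadrics}
Let $d=4$, and suppose that $\sum_{v\in\mathcal L}v^{q-1}Q_v=0$ with $Q_v\in S_2$. Then $v$ divides $Q_v$ for every $v\in\mathcal L$.
\end{lemma}

\begin{proof}
Put $e=p$ if $p$ is odd, and $e=4$ if $p=2$. Then $e\ge3$ and $q/e\ge p^4$. Fix an element of $\mathcal L$, and choose coordinates in which it is $X_1$.

The ring $S$ is free over $S'=\FF_p[X_1^e,\ldots,X_4^e]$, with basis the monomials whose exponents are all less than $e$. For $i,j\ge2$, the monomial $X_1^{e-1}X_iX_j$ belongs to this basis. Let $\gamma_v\in\FF_p$ be its coefficient in $v^{e-1}Q_v$, which is a polynomial of the same degree. We have
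\[
 v^{q-1}Q_v=(v^{q/e-1})^e\cdot v^{e-1}Q_v,\qquad (v^{q/e-1})^e\in S'.
\]
Taking the $S'$-coefficient of $X_1^{e-1}X_iX_j$ in the given relation, we get $\bigl(\sum_v\gamma_vv^{q/e-1}\bigr)^e=0$. By Lemma~\ref{lem:independent}, every $\gamma_v$ is zero. For $v=X_1$, this says that $X_iX_j$ does not occur in $Q_v$. As this holds for all $i,j\ge2$, the form $X_1$ divides $Q_{X_1}$.
\end{proof}

\begin{proposition}
\label{prop:functional}
There is a linear map $\ell\colon S_q\otimes V\to\FF_p$ such that
\[
 \ell(S_{q-1}\,\omega)=0,
 \qquad
 \ell\bigl(v^{q-1}(v\wedge w)\bigr)=\beta(v,w)\quad(v,w\in V).
\]
\end{proposition}

\begin{proof}
Both sides of the second condition are linear in $w$, and both are multiplied by $\lambda$ when $v$ is replaced by $\lambda v$ with $\lambda\in\FF_p$. It therefore suffices to show that every relation
\begin{equation}
 \sum_{v\in\mathcal L}v^{q-1}(v\wedge w_v)=f\omega\qquad(w_v\in V,\ f\in S_{q-1})
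 \label{eq:relation}
\end{equation}
forces $\beta(v,w_v)=0$ for all $v$.

If $d=2$, then $v\wedge w_v=\beta(v,w_v)\,X_1\wedge X_2$, and the claim follows from Lemma~\ref{lem:independent}.

Let $d=4$. Write $\omega=\sum_iY_i\otimes X_i$, where $(Y_1,Y_2,Y_3,Y_4)=(-X_2,X_1,-X_4,X_3)$. The $X_i$-component of~\eqref{eq:relation} is
\[
 \sum_{v\in\mathcal L}v^{q-1}\bigl((w_v)_i\,v-v_i\,w_v\bigr)=fY_i .
\]
Multiply the $i$-th equation by $Y_j$ and the $j$-th by $Y_i$, and subtract. We obtain $\sum_vv^{q-1}Q_v=0$, where
\[
 Q_v=v\bigl((w_v)_iY_j-(w_v)_jY_i\bigr)-w_v\,(v_iY_j-v_jY_i).
\]
By Lemma~\ref{lem:quadrics}, $v$ divides $w_v(v_iY_j-v_jY_i)$ for all $i$ and $j$. If $v_i\ne0$, the three forms $v_iY_j-v_jY_i$ with $j\ne i$ are linearly independent, so one of them is not a multiple of $v$. Hence $w_v\in\FF_pv$, and $\beta(v,w_v)=0$.
\end{proof}

\subsection{Construction of the groups}
\label{subsec:groups}

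Let $F$ be the free group on $g_1,\ldots,g_d$. For $g\in F$, let $v_g\in V$ be its image under the homomorphism $g_i\mapsto X_i$. We map $F$ to two finite $p$-groups.

The first is a truncation of the Magnus embedding. Let $\mathcal M=(S/S_{>q})\otimes V$, and let the $i$-th generator $t_i$ of $T=(\ZZ/pq)^d$ act on $\mathcal M$ as multiplication by $1+X_i$. This is well defined because $(1+X_i)^{pq}=1+X_i^{pq}$. Define
\[
 F\longrightarrow\mathcal M\rtimes T,\qquad g_i\longmapsto(1\otimes X_i,\,t_i),
\]
and write the image of $g$ as $(Dg,\bar g)$. Then $D(gh)=Dg+\bar g\,Dh$. Modulo terms of higher degree, $\bar g-1$ acts as $v_g$, and $Dg$ equals $1\otimes v_g$. From $gh=[g,h]hg$ and the binomial theorem in characteristic $p$, we get
\begin{equation}
 D[g,h]=(\bar g-1)Dh-(\bar h-1)Dg,
 \qquad
 D(g^q)=(\bar g-1)^{q-1}Dg .
 \label{eq:fox}
\end{equation}
In particular, $D[g_i,g_j]=X_i\wedge X_j$. Since terms of degree greater than $q$ vanish in $\mathcal M$, formula~\eqref{eq:fox} also gives
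\begin{equation}
 D[g^q,h]=(\bar g-1)^{q-1}D[g,h]=v_g^{\,q-1}(v_g\wedge v_h).
 \label{eq:power-commutator}
\end{equation}

Let $\ell$ be as in Proposition~\ref{prop:functional}, and put $L=S\omega+\Ker\ell\subset\mathcal M$. This is a graded submodule whose part of degree $q$ is $\Ker\ell$. Set $W=(\mathcal M/L)\rtimes T$. Let $\zeta\in W$ be the class of an element of degree $q$ on which $\ell$ takes the value $1$. It is central and has order $p$. By~\eqref{eq:power-commutator}, the commutator $[g^q,h]$ maps to $\zeta^{\beta(v_g,v_h)}$ in $W$.

The second group is the group $E$ of upper unitriangular $3\times3$ matrices over $\ZZ/pq$. Let $a,b$ be its standard generators. Then $c=[a,b]$ is central and has order $pq$. Map $F$ to $E$ by $g_1\mapsto a$, $g_2\mapsto b$, and $g_i\mapsto1$ for $i>2$. Since $E$ has class two and $c^q$ has order $p$, the commutator $[g^q,h]$ maps to $(c^q)^{\beta(v_g,v_h)}$.

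\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Let $H$ be the image of $F$ in
\[
 (W\times E)\big/\bigl\langle(\zeta,c^q)\bigr\rangle,
\]
and put $G=H/Z(H)$. Both $H$ and $G$ are finite metabelian $p$-groups on $d$ generators. The factor $E$ embeds in the displayed quotient, because $\zeta$ and $c^q$ both have order $p$.

For all $g,h\in F$, the commutator $[g^q,h]$ maps to a power of $(\zeta,c^q)$, so it is trivial in $H$. Hence $\exp G$ divides $q$. On the other hand, $H$ maps to $E/\langle c^q\rangle$, in which $[a^{q/p},b]=c^{q/p}$ is nontrivial. Thus the image of $g_1^{q/p}$ is not central in $H$, and $\exp G=q$.

Let $d=4$, and put $u=[g_1,g_2][g_3,g_4]$. Then $Du=\omega\in L$, so $u$ maps to $(1,c)$. This is an element of order $pq$ in $H'\cap Z(H)$. By~\eqref{eq:wedge-surjection}, the group $H'\cap Z(H)$ is a quotient of $M(G)$. This proves~(2).

Let $d=2$. Since $\mathcal M$ has exponent $p$, the element $[g_1,g_2]^q$ maps to $(1,c^q)$, which is nontrivial. So $H'$ contains an element of order $pq$. As $H'$ is a quotient of $G\wedge G$, assertion~(3) follows.
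\end{proof}

\begin{remark}
The groups $G$ constructed above have class at most $q$. Vaughan-Lee reports, on the basis of machine computations, that the commutator of the generators has order $8$ in a cover of the largest $2$-generator group of exponent $4$ and class $4$, and order $27$ in the case of exponent $9$ and class $9$ \cite[\S1]{VL2}. The cases $q=4$ and $q=9$ of Theorem~\ref{thm:main}(3) show that these orders already occur for metabelian quotients.
\end{remark}

\end{document}
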